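\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Xo}{{\rm X}_0}
\newcommand{\dXo}{\dot{\rm X}_0}
\newcommand{\dXp}{\dot{\rm X}'_0}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Drinfeld modular towers without isogenies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Elkies' theorem that the Garcia--Stichtenoth towers consist
of Drinfeld modular curves by comparing two polynomials with the same
roots. The resulting identity also controls the cusps, and so gives the
genus and the asymptotic optimality of these curves.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field with $q$ elements and $k_1$ its quadratic extension.
By the theorem of Drinfeld and Vl\u{a}du\c{t}~\cite{DV}, a curve $C/k_1$
of large genus $g(C)$ satisfies $\#C(k_1)\le(q-1+o(1))\,g(C)$.
A sequence of curves of growing genus that meets this bound is called
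\emph{asymptotically optimal}. Garcia and Stichtenoth found two such
sequences, each obtained by iterating one equation. The first~\cite{GS1} is
\begin{equation}\label{first}
z_{j+1}^q+z_{j+1}=x_j^{q+1},\qquad z_{j+1}:=x_jx_{j+1}
\qquad(1\le j<n),
\end{equation}
and the second~\cite{GS2} is
\begin{equation}\label{second}
z_{j+1}^q+z_{j+1}=z_j^q/(1+z_j^{q-1})\qquad(2\le j<n).
\end{equation}

Elkies~\cite{E2} explained where these equations come from. His theorem
says that \eqref{first} defines a Drinfeld modular curve $\dXp(T^n)$,
whose supersingular points are the $(q^2-1)q^{n-1}$ rational points with
$x_1\in k_1^*$. Among its quotients are the curve \eqref{second} and the
modular curves $\dXo(T^n)$ and $\Xo(T^n)$. For $n\ge2$ the last of these
has coordinates $Z_2,\dots,Z_n$ and equations
\begin{equation}\label{third}
Z_{j+1}(1+Z_{j+1})^{q-1}=Z_j^q/(1+Z_j)^{q-1}\qquad(2\le j<n),
\end{equation}
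and its supersingular points are those where every $Z_j$ is a $(q+1)$-st
root of unity other than~$-1$. By the genus computations of Garcia and
Stichtenoth, these modular curves are therefore asymptotically optimal.

The proofs of this theorem known to us all go through a chain of isogenous
Drinfeld modules. Elkies writes multiplication by~$T$ as a product of two
factors, reverses them to get the next module, iterates, and then commutes
one factor through the whole chain. Bassa and Beelen \cite[\S3]{BB} reach
$\Xo(T^n)$ by equating two expressions for the invariant of an intermediate
module, discarding the factor due to the dual isogeny, and parametrizing
what is left; see also~\cite{BBN}. Chen, Chen and Hu~\cite{CCH} use chains
of isogenies to extend the theorem to higher rank.

We work with a single module and a single torsion submodule. Two polynomials
attached to them have the same leading term and vanish on the same subspace.
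This gives the identity \eqref{key} below, and evaluating it at one point
gives~\eqref{first}. A count shows that every solution arises in this way.
No isogenous module is constructed, and nothing is assumed about the degree
or irreducibility of modular curves. The coordinates $x_j$ are Elkies',
and \eqref{key} is implicit in his commutation argument, where it is a
consequence of~\eqref{first}. The simplification is that it can be proved
first, in a few lines, which makes the chain unnecessary.

Nor do we need to quote the genus computation. The simplest proof of
optimality that we know~\cite{GS3}, recounted in \cite[\S3.1]{Be}, carries a
bound on different exponents through a pyramid of Artin--Schreier extensions.
(Gekeler~\cite{Ge2} gives a proof for $\Xo(N)$ from the general modular theory.)
Here \eqref{key} and Hensel's lemma supply a local parameter at every cusp,
and the exact genus is then read from the divisor of one differential.

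Sections 2 and~3 define the modules and curves that we use;
\cite{Ge1} treats them in general. Section~4 derives the equations, the
quotients and the supersingular points. Section~5, on which Section~4 does
not depend, computes the genus and proves optimality.

\section{Linearized polynomials and Drinfeld modules}

Let $L$ be an algebraically closed field containing~$k$. A polynomial
$\sum_i l_iX^{q^i}$ over~$L$ is called \emph{linearized}; it acts
$k$-linearly on~$L$. To a finite $k$-subspace $V\subset L$ we attach
\[
u_V(X)=(-1)^{\dim V}\prod_{a\in V}(X-a).
\]
As is classical~\cite{Ore}, $u_V$ is linearized, and for $y\notin V$
\begin{equation}\label{ore}
u_{V+ky}=u_V(y)^{q-1}\,u_V-u_V^q .
\end{equation}
Both facts follow by induction from $u_{\{0\}}=X$, because the right side of
\eqref{ore} is linearized, vanishes on~$V$ and at~$y$, and has the correct
leading term. Since $0$ is a simple root of~$u_V$, the coefficient of~$X$
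in~$u_V$ is not zero.

Put $A=k[T]$. For us a \emph{Drinfeld module} $\phi$ has rank~$2$ and
characteristic $T-1$. It is thus the $A$-module structure on~$L$ in which
$T$ acts by a polynomial
\[
\phi_T(X)=X+\lambda X^q+\Delta X^{q^2},\qquad \Delta\ne0 .
\]
We write $Ty$ for $\phi_T(y)$. The module is \emph{normalized} if
$\Delta=-1$. It is \emph{supersingular} if $T-1$ kills no nonzero element
of~$L$, that is, if $\lambda=0$. An element $c\in L^*$ is an
\emph{isomorphism} from~$\phi$ to the module $c\phi c^{-1}$, whose
coefficients are $c^{1-q}\lambda$ and $c^{1-q^2}\Delta$. Hence every module
is isomorphic to a normalized one, and the isomorphisms between normalized
modules are the elements of~$k_1^*$.

\section{Three Drinfeld modular curves}

Fix $n\ge1$, and consider pairs $(\phi,G)$ in which $G\subset L$ is a
submodule isomorphic to $A/T^nA$. In the notation of~\cite{E2}, the curve
$\Xo(T^n)$ parametrizes such pairs up to isomorphism, and $\dXo(T^n)$
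parametrizes the pairs with $\phi$ normalized. The curve $\dXp(T^n)$
parametrizes \emph{triples} $(\phi,G,x)$, where $\phi$ is normalized and
$x$ is a nonzero element of~$G$ with $Tx=0$. In each case we mean the smooth
projective curve whose function field is the field of definition of a
generic object. Replacing $G$ by $TG$ lowers $n$ by one, and so arranges the
curves in towers.

In a triple, $x$ may be any element of~$L^*$, and it determines~$\phi$:
the condition $Tx=0$ says that
\begin{equation}\label{lambda}
\lambda=(x^{q^2}-x)/x^q .
\end{equation}
Thus $\dXp(T^n)$ covers the $x$-line, and its function field is obtained from
$k(x)$ by adjoining the coefficients of~$u_G$. The points above $x=0$ and
$x=\infty$ are the \emph{cusps}.

An element $c\in k_1^*$ sends $(\phi,G,x)$ to $(c\phi c^{-1},cG,cx)$, and this
action on triples is free. Two triples give the same pair exactly when they
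differ by an element of~$k^*$, and isomorphic pairs exactly when they differ
by an element of~$k_1^*$. All these data are separable over the field
generated by the invariant $\lambda^{q+1}/\Delta$, so
\begin{equation}\label{quot}
\dXo(T^n)=\dXp(T^n)/k^*,\qquad \Xo(T^n)=\dXp(T^n)/k_1^* .
\end{equation}

\section{Equations for conductor $T^n$}

Let $(\phi,G,x)$ be a triple. For $0\le j\le n$ let $G_j$ be the kernel
of~$T^j$ on~$G$, a space of dimension~$j$, and write $u_j$ for~$u_{G_j}$.
Choose $y_n\in G$ with $T^{n-1}y_n=x$, and put $y_j=T^{n-j}y_n$. Then
$G_j=G_{j-1}\oplus ky_j$, and the class of $y_j$ modulo $G_{j-1}$ does not
depend on the choice. So the triple determines nonzero elements
\begin{equation}\label{coord}
x_j:=u_{j-1}(y_j)\qquad(1\le j\le n),
\end{equation}
with $x_1=x$. They determine the triple in turn, because $G$ is the set of
roots of~$u_n$, and by~\eqref{ore}
\begin{equation}\label{rec}
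u_0=X,\qquad u_j=x_j^{q-1}u_{j-1}-u_{j-1}^q .
\end{equation}
(This way of coding a flag is used systematically in~\cite{CHZZ}.)

Now compare $u_{j-1}\circ\phi_T$ with $u_j^q$. Both are linearized, both have
leading term $(-1)^jX^{q^{j+1}}$, and both vanish on~$G_j$. Their difference
has degree at most~$q^j$ and vanishes on~$G_j$, so it is a constant multiple
of~$u_j$. By \eqref{rec}, the coefficient of~$X$ shows the constant to
be~$x_j^{1-q}$. Hence
\begin{equation}\label{key}
u_{j-1}(\phi_T(X))=u_j(X)^q+x_j^{1-q}u_j(X)\qquad(1\le j\le n).
\end{equation}
For $j<n$, put $X=y_{j+1}$. The result is
\begin{equation}\label{step}
x_j=x_{j+1}^q+x_j^{1-q}x_{j+1},
\end{equation}
and multiplication by $x_j^q$ turns this into~\eqref{first}.

To see that every solution occurs, fix $x\in L^*$. The separable equation
$T^{n-1}y=x$ has $q^{2(n-1)}$ roots~$y$. Each generates a module~$G$ of the
required kind, and each such $G$ contains $\#G_{n-1}=q^{n-1}$ of the roots.
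There are thus $q^{n-1}$ triples with the given~$x$. They yield distinct
solutions of~\eqref{first}, which has at most $q^{n-1}$ solutions with $x_1=x$.
We have proved:

\smallskip
\emph{Formula \eqref{coord} is a bijection from the triples $(\phi,G,x)$ to the
solutions of \eqref{first} with $x_1\ne0$. Its inverse is given by
\eqref{lambda} and~\eqref{rec}, and any root of $u_{n-1}(X)=x_n$
generates~$G$.}
\smallskip

Take $x$ transcendental over~$k$. The bijection commutes with the Galois group
of the separable closure of~$k(x)$, so the field of definition of the triple
is $k(x_1,\dots,x_n)$. If $v$ is a valuation of $\bar k(x_1,\dots,x_n)$ with
$v(x_j)<0$, then \eqref{first} gives $q\,v(z_{j+1})=(q+1)v(x_j)$, that is,
\begin{equation}\label{pole}
v(x_{j+1})=v(x_j)/q .
\end{equation}
The order of a pole of~$x_1$ is therefore divisible by $q^{n-1}$, so the field
has the full degree $q^{n-1}$ over $\bar k(x_1)$. Thus
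\emph{the equations \eqref{first} define a geometrically irreducible curve,
and this curve is $\dXp(T^n)$}. The map to $\dXp(T^{n-1})$ forgets~$x_n$.
[If $\phi_T$ has linear term $\theta X$ with any $\theta\ne0$, the constant in
\eqref{key} becomes $\theta x_j^{1-q}$, and the same proof gives the equations
$z_{j+1}^q+\theta z_{j+1}=x_j^{q+1}$.]

For $x_j\ne0$, equation \eqref{step} has $q$ distinct nonzero roots~$x_{j+1}$.
So away from the cusps our model is smooth and unramified over the $x_1$-line.
By \eqref{lambda}, a point is supersingular exactly when $x_1\in k_1^*$.
As observed in~\cite{GS1}, for $x_j\in k_1^*$ the roots $z_{j+1}$ of
\eqref{first} are the $q$ elements of~$k_1$ with trace $x_j^{q+1}\in k^*$,
so that $x_{j+1}\in k_1^*$ too. Hence \emph{$\dXp(T^n)$ has
$(q^2-1)q^{n-1}$ supersingular points, all rational over~$k_1$}.

We pass to the quotients, which can all be found at once. Up to sign,
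\eqref{coord} is a product of $q^{j-1}$ elements of~$G$. So $c\in k_1^*$
multiplies $x_j$ by $c^{q^{j-1}}$, multiplies $z_j$ by $c^{q+1}$, and fixes
$Z_j:=z_j^{q-1}$. For $2\le j\le n$, equation \eqref{first} can be written in
any of the forms
\begin{equation}\label{forms}
x_j=\frac{x_{j-1}^q}{1+Z_j},\qquad
x_{j-1}^{q+1}=z_j(1+Z_j),\qquad
x_j^{q+1}=\frac{z_j^q}{1+Z_j}.
\end{equation}
Let $H\subseteq k_1^*$ be the subgroup of order~$d$. The functions
$x_1^d,Z_2,\dots,Z_n$ are fixed by~$H$. By the first form, adjoining $x_1$ to
them gives the whole function field, so they generate a subfield of index at
most~$d$. Therefore \emph{the function field of $\dXp(T^n)/H$ is generated by
$x_1^d,Z_2,\dots,Z_n$}. This holds over~$k_1$, and hence over~$k$, where the
generators are defined.

For $d=q-1$ the invariants $s_j=x_j^{q-1}$ generate the same field, since
$Z_j=s_{j-1}s_j$. Raising the first form to the power $q-1$, we find for
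$\dXo(T^n)$ the equations
\[
s_{j+1}(1+s_js_{j+1})^{q-1}=s_j^q\qquad(1\le j<n).
\]
Now let $n\ge2$. For $d=q+1$ the second form shows that $z_2,\dots,z_n$ are
generators, and the two expressions for $x_j^{q+1}$ in \eqref{forms}
give~\eqref{second}.\footnote{This passage from \eqref{first} to
\eqref{second} is in \cite[Remark~3.11]{GS2}. In~\cite{E2} the second
Garcia--Stichtenoth tower is described as the quotient by~$k^*$; for the
equations \eqref{second} the subgroup is the one of order $q+1$.}
For $d=q^2-1$ we raise these relations to the power $q-1$. Then
$x_1^{q^2-1}=Z_2(1+Z_2)^{q-1}$, so \emph{the function field of $\Xo(T^n)$ is
generated by $Z_2,\dots,Z_n$, subject to~\eqref{third}}. In all three cases no
further relation is needed: $H$ acts faithfully at every level, so each step
of the quotient tower has degree~$q$, which is the degree of the equation in
the new variable.

The supersingular points of $\Xo(T^n)$ are represented, once each, by the
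$q^{n-1}$ points of $\dXp(T^n)$ with $x_1=1$. By \eqref{forms} these have
distinct tuples $(Z_2,\dots,Z_n)$, with all entries in the set
\[
\{Z: Z(1+Z)^{q-1}=1\}=\{Z\ne-1: Z^{q+1}=1\}=\{Z: Z^q=(1+Z)^{q-1}\}.
\]
(To compare the three descriptions, multiply the outer equations by $1+Z$.)
This set has $q$ elements, so every such tuple occurs. Conversely, a point
with $Z_2$ in the set has $x_1^{q^2-1}=1$. Thus \emph{these tuples are exactly
the supersingular points of $\Xo(T^n)$}.

\section{The cusps and the genus}

Write $C$ for $\dXp(T^n)$, considered over~$\bar k$. Dividing \eqref{first}
by $z_{j+1}^{q+1}$ gives
\begin{equation}\label{dual}
z_{j+1}^{-q}+z_{j+1}^{-1}=x_{j+1}^{-q-1}.
\end{equation}
So $w:(x_1,\dots,x_n)\mapsto(1/x_n,\dots,1/x_1)$ is an involution of~$C$,
like the Atkin--Lehner involutions that reverse the towers of~\cite{E1}.

Consider a cusp. If $x_j$ has a pole there, so does $x_{j+1}$,
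by~\eqref{pole}. If $x_j$ vanishes, then $z_{j+1}$ is regular. Either it is a
unit, and $x_{j+1}$ has a pole; or it vanishes, and $x_{j+1}/x_j^q$ is a unit
by~\eqref{forms}. Thus for some~$m$ with $0\le m\le n$, the \emph{type} of the
cusp, $x_1,\dots,x_m$ vanish and the other coordinates have poles. The
involution~$w$ exchanges types $m$ and $n-m$.

We claim that \emph{$x_1$ is a local parameter at every cusp of type
$m\ge n/2$}. This is the delicate point of~\cite{GS1}; we deduce it
from~\eqref{key}. Let $\cO=\bar k[[x_1]]$, with fraction field~$K$, and embed
the completion of $\bar k(C)$ at the cusp in~$\bar K$. By Section~4 the $x_j$
come from a triple $(\phi,G,x_1)$ over~$\bar K$. We must show that they lie
in~$K$. Our only tool is Hensel's lemma, in the form
\begin{equation}\label{hensel}
W\in\bar K,\quad W^q\pm W\in\cO\quad\Longrightarrow\quad W\in\cO .
\end{equation}
Applied to $z_2,\dots,z_m$ in turn, it shows that $x_1,\dots,x_m\in\cO$, and
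then $x_j\cO=x_{j-1}^q\cO$ for $1<j\le m$.

First let $y\in G_m$. By \eqref{rec}, the element $W=u_{j-1}(y)/x_j$ satisfies
$W-W^q=u_j(y)/x_j^q$. So $u_j(y)\in x_j^q\cO$ implies $u_{j-1}(y)\in x_j\cO$.
Descending from $u_m(y)=0$, we arrive at $y\in x_1\cO$. Thus $G_m\subset\cO$.

Next let $y\in G$ be arbitrary, and put $b_j=u_j(T^{m-j}y)$ for $0\le j\le m$.
Since $n\le2m$, we have $b_0=T^my\in G_m\subset\cO$. By~\eqref{key},
\[
(x_jb_j)^q+x_jb_j=x_j^qb_{j-1}\qquad(1\le j\le m).
\]
As $x_{j-1}$ divides $x_j$ for $1<j\le m$, \eqref{hensel} gives
$x_jb_j\in\cO$ for $j=1,\dots,m$ in turn. In particular $u_m(y)=b_m\in K$,
so $u_m(G)\subset K$. Finally, if $j<n$ and $u_j(G)\subset K$, then
$x_{j+1}\in K$ by~\eqref{coord}, and $u_{j+1}(G)\subset K$ by~\eqref{rec}.
So every $x_j$ lies in~$K$, as claimed.

The claim also counts the cusps. For $n/2\le r\le n$, those of type at
least~$r$ are unramified over the $x_1$-line. They therefore correspond
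bijectively to the solutions of \eqref{first} over~$\bar K$, with the given
$x_1$, in which $x_1,\dots,x_r$ have positive valuation. There is one choice
for each of $z_2,\dots,z_r$ and there are $q$ for each later~$z_j$, which makes
$q^{n-r}$ solutions. Taking $r=\lceil n/2\rceil$, and then taking
$r=\lfloor n/2\rfloor+1$ and applying~$w$, we find that the number of cusps is
\[
\kappa=q^{\lfloor n/2\rfloor}+q^{\lfloor (n-1)/2\rfloor}.
\]

For the genus we borrow an idea of Ihara~\cite{Ih}, who attached to modular
correspondences an invariant differential of weight $q-1$ with double zeros at
the supersingular points. Here it can be written down:
\[
\omega(x)=(x^{q^2-1}-1)^2\left(\frac{dx}{x^{q+2}}\right)^{q-1}.
\]
Substitution shows that $\omega(1/x)=\omega(x)$. Write $z=z_{j+1}$ and
$Z=Z_{j+1}$. Differentiating \eqref{first} and~\eqref{dual}, and raising the
last two forms in \eqref{forms} to the power $q-1$, we get
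\begin{align*}
\frac{dx_j}{x_j^{q+2}}&=\frac{dz}{z^2(1+Z)^2},&
x_j^{q^2-1}-1&=\frac{Z^{q+1}-1}{1+Z},\\
\frac{dx_{j+1}}{x_{j+1}^{q+2}}&=\frac{dz}{z^2},&
x_{j+1}^{q^2-1}-1&=\frac{Z^{q+1}-1}{(1+Z)^q}.
\end{align*}
Hence $\omega(x_j)=\omega(x_{j+1})$, and $\omega:=\omega(x_1)=\omega(1/x_n)$
is fixed by~$w$.

Away from the cusps $C$ is unramified over the $x_1$-line. There $\omega$ has
a double zero at each supersingular point and no other zero or pole. At a cusp
of type $m\ge n/2$ it has a pole of order $(q-1)(q+2)$, by the claim, and $w$
carries this to the remaining cusps. The divisor of~$\omega$ has degree
$(q-1)(2g(C)-2)$, so
\begin{equation}\label{genus}
g(C)-1=(q+1)q^{n-1}-\frac{q+2}{2}\,\kappa .
\end{equation}
This is the genus formula of~\cite{GS1}.

Now let $H\subseteq k_1^*$ have order~$d$. It acts freely on the supersingular
points, and $g(C)-1\ge d\,(g(C/H)-1)$ by the Hurwitz formula. So
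\eqref{genus} gives
\[
\#(C/H)(k_1)\ \ge\ \frac{(q^2-1)q^{n-1}}{d}\ >\ (q-1)\bigl(g(C/H)-1\bigr).
\]
The number of points tends to infinity with~$n$, and by Weil's bound so does
the genus. Hence \emph{the towers $\dXp(T^n)$, $\dXo(T^n)$, $\Xo(T^n)$ and
\eqref{second} are all asymptotically optimal over~$k_1$}.

\end{document}
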